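\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\begin{document}
\title{\bf Exact Polarization Modes of Gravitational Waves for General $f(R)$ Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the polarization modes of single gravitational waves in
vacuum $f(R)$ gravity without linearizing the field equations,
imposing a symmetry or fixing a model. A wave is defined by the
algebraic form of curvature on which the E(2) classification rests.
We prove that a null wave carrying a non-tensor mode exists if and
only if $f=c_1+c_2|R-R_*|^{1/2}$ with $c_1R_*=0$ on some interval.
Such a wave is always of class $II_6$, and classes $III_5$, $N_3$,
$O_1$ occur for no model. Outside a finite-parameter family of
models, every non-null wave with $R$ constant on its fronts is
conformally flat and purely scalar, and we obtain its exact breathing
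and longitudinal amplitudes. The viable dark energy models previously
assigned to class $II_6$ belong to neither exceptional family.
\end{abstract}

\section{Introduction}

Gravitational waves (GWs) reveal themselves through the tidal forces
they exert on freely falling bodies. Since their first direct
detection (Abbott \textit{et al}. 2016), the pattern of these forces
has become a practical test of gravity. General relativity (GR) allows
two tensor polarization modes (PMs), whereas a general metric theory
allows six. Using the null tetrads of Newman and Penrose (1962),
Eardley \textit{et al}. (1973) arranged weak plane null waves into six
E(2) classes according to the PMs they carry.

Among the alternatives to GR, $f(R)$ theory has received particular
attention as a description of inflation and dark energy (Starobinsky
1980; De Felice and Tsujikawa 2010). Amendola \textit{et al}. (2007)
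identified models with an acceptable expansion history. Hu and Sawicki
(2007), Starobinsky (2007) and Tsujikawa (2008) constructed models
which approach GR at high curvature.

The PMs of this theory have been studied extensively for weak waves.
Alves \textit{et al}. (2009) and Kausar \textit{et al}. (2016) found
longitudinal and breathing modes besides the tensor ones. Sharif and
Siddiqa (2017) examined $R+\xi R^2-\Lambda$, $R\ln\alpha R$ and
$Re^{q/R}$ by boosting static solutions of the trace equation in flat
spacetime, and assigned all three models to class $II_6$. Gogoi and
Goswami (2019, 2020) reported class $N_3$ for the $R^2$ model and
$II_6$ for another model. Liang \textit{et al}. (2017) pointed out
that the E(2) scheme does not apply to a massive wave, and showed that
the two scalar modes form a single degree of freedom. Hyun \textit{et
al}. (2019) derived the six linear amplitudes for non-null
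propagation, and Moretti \textit{et al}. (2019) gave a gauge invariant
treatment. Du and Li (2024) explored models with a massless breathing
mode. Recently, Radhakrishnan \textit{et al}. (2026) worked on a de
Sitter background, while Zhu and Li (2026) derived the ratio of the
two scalar amplitudes from Lorentz invariance. All these results are
of first order in the wave amplitude.

Less is known in the nonlinear regime. G\"urses \textit{et al}. (2013)
and Baykal (2015) discussed exact waves for prescribed metrics with
constant $R$. Ben Achour \textit{et al}. (2024) analyzed the PMs of a
particular exact solution of Horndeski gravity. Capozziello \textit{et
al}. (2020) showed that vacuum $f(R)$ solutions with divergence-free
Weyl tensor and timelike $\nabla R$ are Friedmann spacetimes. Guilabert
\textit{et al}. (2024) found that a square root Lagrangian is singled
out by static spherical solutions with non-expanding principal null
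directions.

Here we classify the PMs of single waves in the full nonlinear theory
for arbitrary $f$. To our knowledge, this has not been done before.
The next section defines exact waves. Its subsections treat null
waves, the square root models, non-null waves and dark energy models,
and lead to Results 1--3. The last section discusses their scope. The
null frame and the curvature identities are collected in Appendix A.

\section{Exact Waves in $f(R)$ Gravity}

With $F=df/dR$, the vacuum equations of the action
$\frac{1}{16\pi}\int\sqrt{-g}f(R)d^4x$ can be written as
\begin{equation}\label{field}
\nabla_a\nabla_bF=FR_{ab}+\Big(\frac f6-\frac{RF}{3}\Big)g_{ab},
\end{equation}
whose trace is $3\Box F=2f-RF$. We assume that all fields are smooth
and that $F\neq0$, $f_{RR}\neq0$ on the range of $R$ considered. Since
$f\rightarrow-f$ preserves Eq.(\ref{field}), we take $F>0$. Then $R$
and $f$ are functions of $F$, and a prime denotes $d/dF$.

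The curvature of a weak plane wave depends only on its phase. The
Bianchi identity then gives $k_{[e}R_{ab]cd}=0$, where $k$ is the wave
covector. This algebraic condition reduces the twenty curvature
components to six PMs, and it makes sense at any amplitude (it is one
of the two radiation conditions of Lichnerowicz (1960)). Dark energy
models require a curved background, so we also allow an isotropic
term. We call a solution of Eq.(\ref{field}) a \textit{wave} if
\begin{align}
R_{abcd}={}&K(g_{ac}g_{bd}-g_{ad}g_{bc})\nonumber\\
&+k_ak_cE_{bd}+k_bk_dE_{ac}-k_ak_dE_{bc}-k_bk_cE_{ad}\label{wave}
\end{align}
for a function $K$, a nowhere vanishing covector $k$ and a symmetric
tensor $E$. The second line is the general curvature tensor satisfying
the above condition. The wave is \textit{null} if $k$ is null, and in
that case nothing more is assumed. For a \textit{non-null} wave we also
require $k\wedge dR=0$. This says that $R$ is constant on the wave
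fronts, as in the usual ansatz $R=R(z-vt)$.

An observer with four-velocity $e_0$ writes $k=\omega e_0+\kappa e_z$
and measures the tidal matrix
\begin{equation}\label{tidal}
R_{0i0j}=-K\delta_{ij}+
\begin{pmatrix}P_b+P_+&P_\times&P_x\\ P_\times&P_b-P_+&P_y\\
P_x&P_y&P_l\end{pmatrix}_{ij}.
\end{equation}
Here $P_+,P_\times$ are the tensor modes, $P_x,P_y$ the vector modes,
$P_b$ the breathing mode and $P_l$ the longitudinal mode. Adding
$k\otimes V+V\otimes k$ to $E$ does not change Eq.(\ref{wave}). For
$\omega\neq0$ we may therefore set $E(e_0,\cdot)=0$, and the matrix of
PMs is $\omega^2E_{ij}$. The E(2) classes of null waves are listed in
Table \textbf{1}.

We identify vectors with one-forms and write $E(X)=E(\cdot,X)$,
$p=dF$ and $\beta(X)=g(\nabla k,X)$. Contracting Eq.(\ref{wave}) and
substituting in Eq.(\ref{field}), we obtain
\begin{gather}
\nabla p=Ag+F\,g(k,k)E+k\otimes W+W\otimes k,\label{hess}\\
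A=3KF+\frac f6-\frac{RF}{3},\qquad
W=F\Big[\frac12(\mathrm{tr}E)k-E(k)\Big].\label{AW}
\end{gather}
For all $X,Y$ orthogonal to $k$, the Bianchi identity gives (Appendix
A)
\begin{equation}\label{bianchi}
dK\wedge X\wedge Y=k\wedge[\beta(X)\wedge E(Y)-\beta(Y)\wedge E(X)].
\end{equation}

If $R$ is a constant $R_0$, then $R_0F=2f$ and the metric is Einstein.
For null $k$, the tensor $k\otimes W+W\otimes k$ has rank at most two
and is proportional to $g$, so $W=0$. Only the tensor modes remain.
Both of them are realized by the waves of Ozsv\'ath \textit{et al}.
(1985), which exist for every cosmological constant. For non-null $k$
we may take $g(k,k)=\epsilon=\pm1$ and $E(k)=0$. The Einstein condition
reads $\epsilon E+(\mathrm{tr}E)k\otimes k=\eta g$ for some $\eta$. Its
components give both $\mathrm{tr}E=3\epsilon\eta$ and
$\mathrm{tr}E=\epsilon\eta$, so $E=0$. It remains to study regions with
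$dR\neq0$.

\subsection{Polarization Modes for Null Waves}

We use the frame $(k,l,m_1,m_2)$ and the connection forms
$\gamma,\beta_i,\lambda_i$ of Eq.(\ref{conn}). The symbol $\equiv$
means equality of forms modulo $k$, i.e., on vectors orthogonal to $k$.
We put
\[
s=E(k,k),\quad \chi=p(k),\quad p_i=p(m_i),\quad W_i=W(m_i),\quad
\rho_{ij}=\beta_i(m_j).
\]
Then $P_l=s$ and $R=12K-2s$. Taking $(X,Y)=(k,m_i)$ in
Eq.(\ref{bianchi}) gives the first relation below. Taking
$(X,Y)=(m_1,m_2)$ and evaluating on $(k,m_1,m_2)$ and $(l,m_1,m_2)$
gives the other two:
\begin{equation}\label{B}
dK\wedge m_i\equiv\beta_i\wedge E(k),\qquad dK(k)=0,\qquad
dK(l)=0\ \text{ if }\rho_{ij}=0.
\end{equation}
The Ricci identity for $p$, applied to Eq.(\ref{hess}), gives for every
vector $Z$
\begin{align}
&KZ\wedge p+k\wedge[k(Z)E(p)-\chi E(Z)]\nonumber\\
&\quad=dA\wedge Z+W(Z)dk+(\nabla W)(Z)\wedge k+k(Z)dW+\beta(Z)\wedge W.
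\label{int}
\end{align}
We also note what happens if $p=\eta k$ with $\eta\neq0$ on an open
set. Then $p$ is null, so $(\nabla p)(\cdot,k)=0$. This relation and
the transverse part of Eq.(\ref{hess}) yield
\begin{equation}\label{nullp}
A=Fs,\qquad \eta\rho_{ij}=A\delta_{ij}.
\end{equation}

\medskip\noindent\textbf{Vanishing longitudinal mode.} Suppose that
$s=0$ on an open set where $dR\neq0$. Then $K=R/12$, $K'\neq0$ and
$K+A'=FK'$. Equation (\ref{B}) gives $\chi=0$, and
$W\equiv W_im_i\equiv-FE(k)$. The first of Eqs.(\ref{B}), the identity
(\ref{int}) with $Z=k$, and the derivative of $\chi=0$ become,
respectively,
\begin{equation}\label{three}
FK'p\wedge m_i+\beta_i\wedge W\equiv0,\qquad FK'p\equiv W_i\beta_i,
\qquad p_i\beta_i\equiv0.
\end{equation}
Multiplying the first relation by $W_i$ and using the second, we get
$2FK'p\wedge W\equiv0$. If $p\not\equiv0$ at some point, then $W_i$ is
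a multiple of $p_i$ there. The last two relations then give
$p\equiv0$, a contradiction. Hence $p=\eta k$ with $\eta\neq0$.
Equation (\ref{nullp}) gives $\rho_{ij}=0$, so $dK(l)=0$. But
$dK(l)=-K'\eta\neq0$. This case is therefore impossible.

\medskip\noindent\textbf{Non-vanishing longitudinal mode.} Now let
$s\neq0$ and $dR\neq0$. Since $W(k)=-Fs\neq0$, the plane spanned by $k$
and $W$ is timelike, and we choose $l$ in it. With $G=Fs$ and
$E_{ij}=E(m_i,m_j)$, we have
\begin{equation}\label{adapt}
E(k,m_i)=0,\qquad E(k)\equiv-sl,\qquad W=Gl+\tfrac12FE_{ii}k.
\end{equation}
The first of Eqs.(\ref{B}), evaluated on $(m_1,m_2)$ and on $(k,m_j)$,
gives $dK(m_i)=0$ and $\rho_{ij}=0$. Thus $K$ is constant, and $s$,
$G$, $A$ are functions of $F$. For $Z=k$, Eq.(\ref{int}) reduces to
\[
(K+A'-G')k\wedge p+\chi s\,k\wedge l+G\beta_i\wedge m_i=0.
\]
Its $(k,m_j)$ component is $\beta_j(k)=0$. Together with $\rho_{ij}=0$
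and the $(l,m_j)$ component, this yields
\begin{equation}\label{tau}
\beta_i=\tau_ik,\qquad G\tau_i=-(K+A'-G')p_i.
\end{equation}
For $Z=m_i$, Eq.(\ref{int}) becomes
\begin{equation}\label{Zm}
(K+A')m_i\wedge p=k\wedge[\chi E(m_i)-G\lambda_i+G\tau_il].
\end{equation}
If $K+A'\neq0$ on an open set, then $m_i\wedge p\equiv0$ for $i=1,2$,
so $p$ is proportional to $k$. Equation (\ref{nullp}) with
$\rho_{ij}=0$ would then give $s=0$. Hence $A=c-KF$ for a constant $c$.
By Eq.(\ref{AW}), this means $f=6c+2(R-12K)F$. Differentiating and
using $f'=FR'$, we find that $F^2(R-12K)$ is constant. Thus
\begin{equation}\label{sqrt}
R=12K-\frac{a}{F^2},\qquad f=6c-\frac{2a}{F},\qquad
s=\frac{a}{2F^2}=\frac{F}{4f_{RR}},
\end{equation}
with a constant $a\neq0$. Equivalently,
$f=c_1+c_2|R-R_*|^{1/2}$ with $c_1=6c$ and $R_*=12K$.

By continuity, $s=F/(4f_{RR})\neq0$ on the closure of the set
$\{dR\neq0\}$. On the other hand, $s=0$ on the closure of the interior
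of $\{dR=0\}$. These two closed sets are disjoint and cover the
spacetime. On a connected spacetime, therefore, either $R$ is constant
or Eq.(\ref{sqrt}) holds everywhere.

\subsection{Polarization Modes for $f(R)=c_1+c_2|R-R_*|^{1/2}$}

We now decide which of these models actually possess such a wave. By
Eq.(\ref{sqrt}), $G=a/(2F)$ and $G'=-s$. Equations (\ref{tau}) and
(\ref{Zm}) become
\begin{equation}\label{lam}
\tau_i=-\frac{p_i}{F},\qquad G\lambda_i\equiv\chi E(m_i)+G\tau_il.
\end{equation}
Substituting $\beta_i=\tau_ik$ in the first of Eqs.(\ref{struct}), we
get $D_j\tau_i=K\delta_{ij}+\tau_i\tau_j$, i.e.,
$D_jp_i=-KF\delta_{ij}$. The transverse part of Eq.(\ref{hess}) is
$D_jp_i-\chi\lambda_i(m_j)=A\delta_{ij}$, so
\[
\chi\lambda_i(m_j)=-c\,\delta_{ij}.
\]

Suppose that $c\neq0$. Then $\chi\neq0$, and we rescale $k$ (together
with $l$ and $E$) so that $\chi=1$. Write $\nu_i=\lambda_i(l)$ and
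$\tau^2=\tau_i\tau_i$. Equations (\ref{adapt}) and (\ref{lam}), and the
condition $d\chi=0$, give
\begin{gather*}
\lambda_i=-cm_i+\tau_il-\nu_ik,\qquad E_{ij}=-cG\delta_{ij},\\
W=Gl-\tfrac12ac\,k,\qquad \gamma=(G-A+F\tau^2)k.
\end{gather*}
In particular, $dk=\tau_jk\wedge m_j$. For $Z=l$, Eq.(\ref{int}) now
reads
\[
Kl\wedge p-k\wedge E(p+l)=d(A-G)\wedge l-G\lambda_i\wedge m_i+ac\,dk.
\]
Its $(l,m_j)$ component is $-cGp_j=-G\nu_j+2cGp_j$, so $\nu_j=3cp_j$.
The $(l,m_j)$ component of the second of Eqs.(\ref{struct}) is
\[
cG\delta_{ij}=c^2\delta_{ij}+\tau_i\nu_j+\nu_i\tau_j-D_j\nu_i
-c\gamma(l)\delta_{ij}.
\]
Inserting $\nu_i=-3cF\tau_i$, $D_j\nu_i=-3cKF\delta_{ij}$ and
$\gamma(l)=c-KF-G-F\tau^2$, we arrive at
\[
(4K+\tau^2)\delta_{ij}=6\tau_i\tau_j.
\]
The right side has rank at most one, so both sides vanish and $K=0$.
We conclude that $cK=0$.

Both remaining possibilities occur. The metric
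$g_2=-2du\,dr+h(u,r)du^2$ has Gauss curvature $h_{rr}/2$ and satisfies
\[
\nabla\nabla r=-\tfrac12h_rg_2+\tfrac12h_udu^2,\qquad
\nabla\nabla u=-\tfrac12h_rdu^2.
\]
For $c=0$ and any $K$, take
\begin{equation}\label{ex1}
g=\frac{dw^2}{1-Kw^2}+(1-Kw^2)dx^2+w^2g_2,\quad h=r^2+a\ln r,\quad F=wr.
\end{equation}
The $(w,x)$ metric has curvature $K$, and the Hessian of $w$ on it is
$-Kw$ times that metric. The warped product formulas show that the
curvature of $g$ differs from constant curvature $K$ only in the
$(u,r)$ plane, where it equals $K-a/(2F^2)$. Also,
\[
\mathrm{Ric}=3Kg-\frac{a}{2F^2}w^2g_2,\qquad
\nabla\nabla F=-KFg-\frac{a}{2F}w^2g_2.
\]
For $K=0$ and any $c$, take
\begin{equation}\label{ex2}
g=g_2+e^{-2cu}(dx^2+dy^2),\quad h=a\ln r-2cr-2acu,\quad F=r.
\end{equation}
Apart from the Gauss curvature $-a/(2F^2)$ of $g_2$, the only curvature
components are $R_{uxux}=R_{uyuy}=-ace^{-2cu}/(2F)$. Here
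\[
\mathrm{Ric}=-\frac{a}{2F^2}g_2-\frac{ac}{F}du^2,\qquad
\nabla\nabla F=cg-\frac{a}{2F}g_2-ac\,du^2.
\]
Both metrics have the form (\ref{wave}) with $k=du$ and
$R=12K-a/F^2$. In both cases
$\nabla\nabla F-F\,\mathrm{Ric}=(c-4KF)g$, which is Eq.(\ref{field})
for the model (\ref{sqrt}). We have proved the following.

\medskip\noindent\textbf{Result 1.} \textit{For a connected null wave,
exactly one of two alternatives holds.}
\begin{enumerate}
\item[(i)] \textit{$R$ is constant, the metric is Einstein and only
tensor modes can be present (class $N_2$ or $O_0$).}
\item[(ii)] \textit{The wave is everywhere of class $II_6$, with
$P_l=F/(4f_{RR})$, and on the range of $R$}
\[
f=c_1+c_2|R-R_*|^{1/2},\qquad c_1R_*=0.
\]
\end{enumerate}
\textit{Every model in (ii) has a wave of class $II_6$. No model has a
null wave of class $III_5$, $N_3$ or $O_1$.}

\subsection{Polarization Modes for Non-null Waves}

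Let $g(k,k)=\epsilon=\pm1$, $E(k)=0$ and $dR\neq0$. The covector $p$ is
parallel to $k$, which is an eigenvector of $\nabla p$ by
Eq.(\ref{hess}). Hence $g(p,p)$ is locally a function of $F$, and there
are Gaussian coordinates with
\[
k=dt,\qquad g=\epsilon\,dt^2+h_t,\qquad F=F(t),\qquad \dot F\neq0.
\]
Let $S=\nabla\partial_t$ be the shape operator of the fronts, and
regard $\mathcal{E}=\epsilon E$ as an operator on them. Wedging
Eq.(\ref{bianchi}) with $k$ shows that $K=K(t)$. The Bianchi, field and
Riccati equations are then
\begin{gather}
\dot K\,X\wedge Y=SX\wedge\mathcal{E}Y+\mathcal{E}X\wedge SY,\label{n1}\\
\epsilon\dot FS=A+F\mathcal{E},\qquad
\epsilon\ddot F=A+F\,\mathrm{tr}\,\mathcal{E},\qquad
R=12K+2\,\mathrm{tr}\,\mathcal{E},\label{n2}\\
\dot S+S^2=-\epsilon(K+\mathcal{E}).\label{n3}
\end{gather}
By Eq.(\ref{n2}), $\mathrm{tr}\,\mathcal{E}$ and $\mathrm{tr}S$ depend
only on $t$. Define
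\[
j=\frac{\dot F}{F},\qquad y=\frac{\epsilon A}{2\dot F},\qquad N=S-y,
\qquad \sigma=\mathrm{tr}N.
\]
Then $\mathcal{E}=\epsilon j(N-y)$, and Eq.(\ref{n1}) takes the form
\begin{equation}\label{NN}
NX\wedge NY=\Big(y^2+\frac{\epsilon\dot K}{2j}\Big)X\wedge Y.
\end{equation}
If the bracket is non-zero, $N$ preserves every plane of a
three-dimensional space. It then preserves every line and is a multiple
of the identity. If the bracket vanishes, $N$ has rank at most one.

\medskip\noindent\textbf{Anisotropic fronts.} Suppose that $S$ is not a
multiple of the identity at some point. Nearby, the bracket vanishes
and $N$ has rank one, so $N^2=\sigma N$. Equation (\ref{n3}) becomes
\[
\dot N+(2y+\sigma+j)N=jy-\dot y-y^2-\epsilon K.
\]
Since $N$ is locally the product of a vector and a covector, the left
side has rank at most two. The right side is a multiple of the
identity, so both vanish. Collecting the equations, we have
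\begin{gather}
\dot y=jy-y^2-\epsilon K,\qquad \dot\sigma=-(2y+\sigma+j)\sigma,\qquad
\dot K=-2\epsilon jy^2,\label{o1}\\
\ddot F=(\sigma-y)\dot F,\qquad R=12K+2\epsilon j(\sigma-3y).\label{o2}
\end{gather}
After shrinking the interval, $\sigma$ is either nowhere zero or
identically zero. We claim that
\begin{equation}\label{zeta}
K+\epsilon y(y+\sigma)=\epsilon\zeta\dot F^2,\qquad \zeta\sigma=0,
\end{equation}
for a constant $\zeta$. If $\sigma=0$, Eqs.(\ref{o1}) and (\ref{o2})
show that $K+\epsilon y^2$ and $\dot F^2$ both solve $\dot z=-2yz$,
which proves the claim.

If $\sigma\neq0$, we follow Cartan's argument for hypersurfaces with
constant principal curvatures. We have $N=\pm\sigma\,n\otimes n$ with a
unit vector $n$ tangent to the front. By Eq.(\ref{wave}), the Codazzi
equation of a front has no curvature term, and it gives
\[
dn(X,Y)n(Z)+n(Y)(\nabla_Xn)(Z)-n(X)(\nabla_Yn)(Z)=0,
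\]
where $\nabla$ is the connection of the front. Setting $Z=n$ gives
$dn=0$ and hence $\nabla_nn=0$. Setting $Y=n$ then gives $\nabla n=0$.
Planes containing $n$ therefore have zero intrinsic curvature. By the
Gauss equation this curvature is $K+\epsilon y(y+\sigma)$, so the claim
holds with $\zeta=0$.

Now introduce $U(F)$ and $J(F)$ through $\dot U=-yU$ and
$\epsilon\dot F^2=U^2J$. Equations (\ref{o1}) and (\ref{o2}) give
$(\dot F\sigma)^{\cdot}=-(3y+j)\dot F\sigma$, so
$\epsilon\dot F\sigma=QU^3/F$ with $Q$ constant. With Eq.(\ref{zeta}),
the equations for $\dot y$ and $\ddot F$ become
\begin{equation}\label{UJ}
U''-\frac{U'}{F}=\zeta U,\qquad J'=\frac{2QU}{F},\qquad \zeta Q=0.
\end{equation}
Substituting $K$ from Eq.(\ref{zeta}) in the expression for $R$, we
obtain
\begin{equation}\label{exc}
R=12J(\zeta U^2-U'^2)+\frac{6JUU'+12QU^2U'}{F}+\frac{2QU^3}{F^2}.
\end{equation}
Anisotropic fronts are thus possible only in the finite-parameter
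family of models (\ref{UJ}), (\ref{exc}). Some exception is
unavoidable: the metric (\ref{ex2}) with $c=0$ is also a wave with
$k=dr$ and anisotropic fronts, and it corresponds to $U=1$, $\zeta=0$.

\medskip\noindent\textbf{Isotropic fronts.} For every other model,
$S=H(t)$ and $\mathcal{E}=\psi(t)$ are multiples of the identity. By
the Gauss equation, the fronts have constant curvature
$K+\epsilon H^2$. Hence
\begin{equation}\label{frw}
g=\epsilon\,dt^2+b(t)^2h_0,\qquad H=\dot b/b,
\end{equation}
with $h_0$ of constant curvature. These are the familiar conformally
flat Friedmann ($\epsilon=-1$) and domain wall ($\epsilon=1$) metrics.
Equations (\ref{n1})--(\ref{n3}) are equivalent to $\psi=(R-12K)/6$
together with
\begin{gather}
\dot K=2H\psi,\quad \dot H+H^2=-\epsilon(K+\psi),\quad
3\epsilon(\ddot F+3H\dot F)=2f-RF,\label{ode}\\
\mathcal{C}:=FK+\tfrac16(f-RF)-\epsilon H\dot F=0.\label{con}
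\end{gather}
The system (\ref{ode}) implies $\dot{\mathcal{C}}=-4H\mathcal{C}$ and
$(K+\epsilon H^2)b^2=\text{constant}$. We may therefore choose $F$,
$\dot F\neq0$ and $H$ freely at $t=0$, fix $K$ by Eq.(\ref{con}), and
solve Eq.(\ref{ode}) to obtain a wave for any $f$.

Up to a multiple of $k\otimes k$, we have $E=\epsilon\psi g$. The
matrix of PMs in Eq.(\ref{tidal}) is then
$\epsilon\psi\,\mathrm{diag}(\omega^2,\omega^2,\omega^2-\kappa^2)$,
where $\kappa^2-\omega^2=\epsilon$. Eliminating $K$ from $\psi$ with
Eq.(\ref{con}), we reach the following conclusion.

\medskip\noindent\textbf{Result 2.} \textit{Every model has non-null
waves of the form (\ref{frw}). If the model does not satisfy
Eqs.(\ref{UJ}) and (\ref{exc}) on any interval, every non-null wave has
this form near each point with $dR\neq0$. For these waves, every
observer finds $P_+=P_\times=P_x=P_y=0$ and}
\begin{equation}\label{amp}
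P_b=\epsilon\omega^2\psi,\qquad P_l=-\psi,\qquad
\psi=\frac{2f-RF}{6F}-2\epsilon H\frac{\dot F}{F}.
\end{equation}
\textit{In particular, wherever $P_b\neq0$, the ratio $P_l/P_b=1-1/v^2$
holds at any amplitude, where $v=\omega/\kappa$ is the phase velocity.}

\medskip
For a weak wave about Minkowski spacetime, $K$ is of second order and
$\psi=R/6$. If the scalar has mass $M$, then $\epsilon=-1$ and the
measured frequency is $\varpi=M\omega$. We recover the linear ratio
$P_l/P_b=M^2/\varpi^2$ (Liang \textit{et al}. 2017; Zhu and Li 2026).

\subsection{Polarization Modes for Dark Energy Models}

Call a model \textit{exceptional} if it satisfies Eq.(\ref{sqrt}), or
Eqs.(\ref{UJ}) and (\ref{exc}), on some interval. For $\zeta=0$,
Eq.(\ref{UJ}) gives
\[
U=U_0+U_1F^2,\qquad J=J_0+Q(2U_0\ln F+U_1F^2).
\]
For $\zeta\neq0$, $J$ is constant and $U/F$ solves a Bessel equation of
order one. Then $U=U_2(F^2)+F^2U_3(F^2)\ln F$ with entire functions
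$U_2,U_3$. Every exceptional model therefore satisfies, on some
interval,
\begin{equation}\label{log}
F^2R=\sum_{n=0}^{2}B_n(F^2)(\ln F)^n
\end{equation}
with entire functions $B_n$. This gives two tests.

First, suppose that $R$ is an entire function of $F$. Continuing
Eq.(\ref{log}) repeatedly around $F=0$ shifts $\ln F$ by multiples of
$2\pi i$ and leaves the left side unchanged. Thus $B_1=B_2=0$, and $R$
must be even in $F$. The models $R+\xi R^2-\Lambda$ and $R\ln\alpha R$
have $R=(F-1)/(2\xi)$ and $R=e^{F-1}/\alpha$, so they are not
exceptional.

Second, suppose that $f$ is real analytic on a half-line along which
$F$ tends to a finite non-zero limit as $|R|\rightarrow\infty$. If
Eq.(\ref{log}) held on a subinterval, we could continue it to infinity,
passing around the finitely many zeros of $F$ in the complex $R$ plane.
The right side would stay bounded while the left side diverges. Such a
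model is not exceptional on that half-line. This covers $Re^{q/R}$
($q\neq0$) for both signs of $R$. It also covers the models of Hu and
Sawicki (2007), Starobinsky (2007) and Tsujikawa (2008) for $R>0$.

\medskip\noindent\textbf{Result 3.} \textit{For all these models,
wherever $Ff_{RR}\neq0$, null waves carry only tensor modes and
non-null waves carry only the scalar mode (\ref{amp}). None of them has
a wave of class $II_6$ or a wave with a vector mode.}

\medskip
For the three models of Sharif and Siddiqa (2017), the Ricci scalar
$R_0$ of the tensor waves and the exact scalar amplitude are
\begin{align*}
f&=R+\xi R^2-\Lambda: & R_0&=2\Lambda, &
\psi&=\frac{R-2\Lambda-24\epsilon\xi H\dot R}{6(1+2\xi R)},\\
f&=R\ln\alpha R: & R_0&=\frac{e}{\alpha}, &
\psi&=\frac{R^2(\ln\alpha R-1)-12\epsilon H\dot R}{6R(\ln\alpha R+1)},\\
f&=Re^{q/R}: & R_0&=-q, &
\psi&=\frac{R^3(R+q)-12\epsilon q^2H\dot R}{6R^2(R-q)}.
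\end{align*}
For non-zero $\Lambda$ and $q$, none of them admits Minkowski spacetime
as a background.

\section{Final Remarks}

We have determined the PMs of single waves in vacuum $f(R)$ gravity at
arbitrary amplitude. For null waves the answer is complete. Class
$II_6$ occurs precisely for $f=c_2|R-R_*|^{1/2}$ and
$f=c_1+c_2|R|^{1/2}$, and every other model has only the null waves of
GR with a cosmological constant. In the square root models the
longitudinal amplitude $F/(4f_{RR})$ cannot vanish, so these waves are
not small perturbations of a regular vacuum.

The viable models do have breathing and longitudinal modes, as Sharif
and Siddiqa (2017) found. However, these modes belong to one non-null
wave, to which no E(2) class applies. Liang \textit{et al}. (2017)
established this at linear order, and Results 1--3 establish it for the
exact equations. The linear ratio of the two amplitudes also survives
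exactly, once the isotropic term $K$ in Eq.(\ref{tidal}) is separated.
A detector responds to this term as well, and Eq.(\ref{con}) gives its
value. In contrast, the null breathing waves which linear theory allows
for a massless scalar (Gogoi and Goswami 2019; Du and Li 2024) have no
exact counterpart of the form (\ref{wave}), even for $f=R^2$.

These statements concern single waves in vacuum. A nonlinear
superposition of waves with different covectors need not have the form
(\ref{wave}) and is not classified here. For non-null waves we have
assumed that $R$ is constant on the fronts. We have also shown only
that Eq.(\ref{exc}) is necessary for anisotropic fronts, and have not
decided which members of that family possess them.

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A}

We use the signature $(-,+,+,+)$, the convention
$[\nabla_a,\nabla_b]Z_c=R_{abcd}Z^d$, and
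$(\alpha\wedge\beta)(X,Y)=\alpha(X)\beta(Y)-\alpha(Y)\beta(X)$. In
terms of the two-forms $\Omega(X,Y)=R(\cdot,\cdot,X,Y)$,
Eq.(\ref{wave}) reads
\begin{equation}\label{omega}
\Omega(X,Y)=KX\wedge Y+k\wedge[k(X)E(Y)-k(Y)E(X)].
\end{equation}
The Bianchi identity states that the covariant exterior derivative of
$\Omega$ vanishes. For $X,Y$ orthogonal to $k$, the second term of
Eq.(\ref{omega}) contributes only through $(\nabla k)(X)=\beta(X)$ and
$(\nabla k)(Y)=\beta(Y)$. This gives
\[
dK\wedge X\wedge Y+\beta(X)\wedge k\wedge E(Y)
-\beta(Y)\wedge k\wedge E(X)=0,
\]
which is Eq.(\ref{bianchi}). Equation (\ref{int}) is the identity
$\Omega(Z,p)_{ab}=Z^c(\nabla_a\nabla_bp_c-\nabla_b\nabla_ap_c)$, with
Eq.(\ref{omega}) on the left and Eq.(\ref{hess}) on the right.

For null $k$, we take a real frame whose only non-zero products are
$g(k,l)=-1$ and $g(m_i,m_j)=\delta_{ij}$, where $i,j=1,2$ and repeated
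indices are summed. Its connection forms are defined by
\begin{equation}\label{conn}
\nabla k=\gamma\otimes k+\beta_i\otimes m_i,\qquad
\nabla l=-\gamma\otimes l+\lambda_i\otimes m_i.
\end{equation}
Let $D$ be the exterior derivative made covariant under rotations of
$(m_1,m_2)$, and let $D_j$ be its component along $m_j$. The first
structure equations are
\[
dk=\gamma\wedge k+\beta_i\wedge m_i,\quad
dl=-\gamma\wedge l+\lambda_i\wedge m_i,\quad
Dm_i=\beta_i\wedge l+\lambda_i\wedge k.
\]
By Eq.(\ref{omega}), the second structure equations for $\Omega(m_i,k)$
and $\Omega(m_i,l)$ are
\begin{equation}\label{struct}
D\beta_i-\gamma\wedge\beta_i=Km_i\wedge k,\qquad
D\lambda_i+\gamma\wedge\lambda_i=Km_i\wedge l+k\wedge E(m_i).
\end{equation}

With $m=(m_1+im_2)/\sqrt2$, the amplitudes of Eardley \textit{et al}.
(1973), computed from the second line of Eq.(\ref{wave}), are
\[
\Psi_2=-\tfrac16E(k,k),\quad \Psi_3=-\tfrac12E(k,\bar m),\quad
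\Psi_4=-E(\bar m,\bar m),\quad \Phi_{22}=-E(m,\bar m).
\]
Their classes then take the following form.

\begin{center}
Table \textbf{1}: E(2) Classes in Terms of the Tensor $E$\\[2mm]
\begin{tabular}{|c|l|}
\hline Class & Condition\\
\hline $II_6$ & $E(k,k)\neq0$\\
\hline $III_5$ & $E(k,k)=0$, $E(k,m)\neq0$\\
\hline $N_3$ & $E(k)\equiv0$, $E(m,m)\neq0$, $E(m,\bar m)\neq0$\\
\hline $N_2$ & $E(k)\equiv0$, $E(m,m)\neq0$, $E(m,\bar m)=0$\\
\hline $O_1$ & $E(k)\equiv0$, $E(m,m)=0$, $E(m,\bar m)\neq0$\\
\hline $O_0$ & $E(k)\equiv0$, $E(m,m)=0$, $E(m,\bar m)=0$\\
\hline
\end{tabular}
\end{center}

\section*{References}
{\small\setlength{\parindent}{0pt}
Abbott, B.P. \textit{et al}.: Phys. Rev. Lett. \textbf{116}, 061102 (2016).

Alves, M.E.S., Miranda, O.D., de Araujo, J.C.N.: arXiv:0908.0861 (2009).

Amendola, L. \textit{et al}.: Phys. Rev. D \textbf{75}, 083504 (2007).

Baykal, A.: arXiv:1510.00522 (2015).

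Ben Achour, J., Gorji, M.A., Roussille, H.: arXiv:2401.05099 (2024).

Capozziello, S., Mantica, C.A., Molinari, L.G.: arXiv:2007.13328 (2020).

De Felice, A., Tsujikawa, S.: Living Rev. Relativ. \textbf{13}, 3 (2010).

Du, X.-D., Li, P.-C.: arXiv:2409.19535 (2024).

Eardley, D.M., Lee, D.L., Lightman, A.P.: Phys. Rev. D \textbf{8}, 3308 (1973).

Gogoi, D.J., Goswami, U.D.: arXiv:1901.11277 (2019); arXiv:2006.04011 (2020).

Guilabert, A. \textit{et al}.: arXiv:2407.13262 (2024).

G\"urses, M. \textit{et al}.: arXiv:1305.1565 (2013).

Hu, W., Sawicki, I.: Phys. Rev. D \textbf{76}, 064004 (2007).

Hyun, Y.-H., Kim, Y., Lee, S.: Phys. Rev. D \textbf{99}, 124002 (2019).

Kausar, H.R., Philippoz, L., Jetzer, P.: arXiv:1606.07000 (2016).

Liang, D., Gong, Y., Hou, S., Liu, Y.: arXiv:1701.05998 (2017).

Lichnerowicz, A.: Ann. Mat. Pura Appl. \textbf{50}, 1 (1960).

Moretti, F., Bombacigno, F., Montani, G.: Phys. Rev. D \textbf{100}, 084014 (2019).

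Newman, E., Penrose, R.: J. Math. Phys. \textbf{3}, 566 (1962).

Ozsv\'ath, I., Robinson, I., R\'ozga, K.: J. Math. Phys. \textbf{26}, 1755 (1985).

Radhakrishnan, R. \textit{et al}.: arXiv:2601.01028 (2026).

Sharif, M., Siddiqa, A.: arXiv:1711.06220 (2017).

Starobinsky, A.A.: Phys. Lett. B \textbf{91}, 99 (1980); JETP Lett. \textbf{86}, 157 (2007).

Tsujikawa, S.: Phys. Rev. D \textbf{77}, 023507 (2008).

Zhu, J., Li, H.: arXiv:2607.00539 (2026).
\par}

\end{document}
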